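# A short proof of Ikehata's far-field enclosure formula, with the sharp truncation constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ikehata showed that the support function of a polygonal sound-hard obstacle can be extracted from one far-field pattern by a single limit. We give a short proof that assumes no result about the enclosure method. The indicator is a partial sum of a Laurent series, so Cauchy's inequality bounds the truncation error. The size of the full sum follows from one scaling limit at a vertex. The proof also enlarges the admissible range of the truncation constant from $\beta<0.6293\ldots$ to $\beta\le 0.7569\ldots$, which is optimal.

## 1. The theorem and its background

Identify $\mathbb R^2$ with $\mathbb C$. Let $D$ be a finite union of open, simply connected polygons with disjoint closures, and suppose $\overline D\subset B_R=\{|x|<R\}$. Fix $k>0$ and $d\in S^1$.

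The total field $u=e^{ikx\cdot d}+w$ solves $\Delta u+k^2u=0$ outside $\overline D$, and $w$ satisfies the outgoing Sommerfeld condition. The obstacle is sound-hard: $u\in H^1(B_R\setminus\overline D)$ and

$$
\int_{B_R\setminus\overline D}(\nabla u\cdot\nabla\phi-k^2u\phi)\,dx=0 \tag{1}
$$

for all $\phi\in H^1(B_R\setminus\overline D)$ vanishing on $\partial B_R$. The far-field pattern $F$ is defined by $w(r\varphi)=r^{-1/2}e^{ikr}F(\varphi)+O(r^{-3/2})$, $\varphi\in S^1$.

Put $h_D(\omega)=\sup_{x\in D}x\cdot\omega$. A direction $\omega\in S^1$ is *regular* if the line $x\cdot\omega=h_D(\omega)$ meets $\partial D$ in exactly one point. Given positive numbers $\tau_N$, define

$$
I_N=\frac1{2\pi}\int_{S^1}F(-\varphi)\sum_{|m|\le N}\left(\frac{ik\varphi}{\big(\tau_N+\sqrt{\tau_N^2+k^2}\big)\,\omega}\right)^m d\sigma(\varphi).
$$

Let $\beta_*=0.7569\ldots$ be the positive root of $\beta/e+\log\beta=0$.

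**Theorem.** *Let $\omega$ be regular, $0<\beta\le\beta_*$, and $\tau_N=\beta N/(eR)+O(1)$. There are $\mu>0$ and $A>0$ such that*

$$
\lim_{N\to\infty}\tau_N^{\mu}\,e^{-\tau_Nh_D(\omega)}\,|I_N|=A. \tag{2}
$$

*Consequently*

$$
\lim_{N\to\infty}\frac{\log|I_N|}{\tau_N}=h_D(\omega), \tag{3}
$$

*and $e^{-\tau_Nt}|I_N|$ tends to $0$ if $t\ge h_D(\omega)$ and to $\infty$ if $t<h_D(\omega)$.*

### What was known

Ikehata [1, Theorem 1.2 and its proof] established this for $\beta<\beta_0$, where $\beta_0=0.6293\ldots$ solves $2\beta/e+\log\beta=0$. His proof rests on his near-field theorem [2], which grew out of his work on the Laplace equation [3]. The whole argument has four parts.

- **(a)** The field is expanded in a Fourier–Bessel series at the extreme vertex ([2, Proposition 4.2] and the appendix of [6]).
- **(b)** The near-field indicator is expanded asymptotically to all orders. This uses a double series for Laplace integrals of Bessel functions and a summation identity for Gamma functions ([2, Lemmas 3.1–3.3]; see also [6, §2]).
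- **(c)** Some coefficient in that expansion is shown to be nonzero. Vertex angles that are rational and irrational multiples of $\pi$ are treated separately (see [4, §2.2]).
- **(d)** A complex exponential is approximated in $C^1$ by a Herglotz wave. This uses Bessel expansions, tail bounds, Stirling's formula and recurrence relations [1, §2].

I know of no simpler proof in the literature. The later accounts [4, 5, 6] of the near-field theorem also rely on the complete expansion (b).

### What is new

The proof below eliminates the two computational parts, (b) and (d).

- Part (d) is replaced by Cauchy's inequality for one scalar function (Lemma 1).
- Part (b) is replaced by one application of dominated convergence (Lemma 4). We subtract all modes that precede the first mode of non-integer order. They form an entire solution, which Green's formula removes. Only a leading term then has to be computed.

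Part (c) needs no case distinction, and part (a) is proved in a paragraph. Section 2 is the complete proof. Section 3, which that proof does not use, shows that the new constant $\beta_*$ is optimal and that the argument also gives Ikehata's theorem for cracks.

Several ideas are borrowed. The vertex expansion, the parameter $\tau+\sqrt{\tau^2+k^2}$ and the two-ray argument in Lemma 3 are Ikehata's (see [5, Remark 2.1]). He also subtracts the single mode of order zero in [6, §2.1]. Testing a leading homogeneous term against a complex exponential is familiar from corner scattering [7]. The link between the size of a scatterer and the Fourier coefficients of its far field is classical; see [8].

### Standard facts used

Solutions of the Helmholtz equation are real analytic. With $\nu$ the unit normal pointing out of $D$, Green's representation formula [9, 10] reads

$$
w(x)=\frac i4\int_{\partial D}u(y)\,\partial_{\nu(y)}H_0^{(1)}(k|x-y|)\,d\sigma(y).
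$$

Letting $|x|\to\infty$ gives $\nabla w(x)\to0$ and

$$
F(-\varphi)=\kappa\int_{\partial D}u\,\partial_\nu e^{ikx\cdot\varphi}\,d\sigma(x),\qquad \kappa=\frac{e^{i\pi/4}}{\sqrt{8\pi k}}. \tag{4}
$$

Bessel's equation of order $\lambda\ge0$ has the basis of solutions $J_\lambda,Y_\lambda$, and $Y_\lambda'(r)$ is asymptotic to a nonzero multiple of $r^{-\lambda-1}$ as $r\to0$.

## 2. Proof of the theorem

Rotate the plane so that $\omega=1$, and write $h=h_D(1)$. For $z\in\mathbb C\setminus\{0\}$ define

$$
v_z(x)=\exp\Big(z\bar x-\frac{k^2x}{4z}\Big),\qquad G(z)=\int_{\partial D}u\,\partial_\nu v_z\,d\sigma .
$$

Since $\Delta=4\partial_x\partial_{\bar x}$, each $v_z$ solves the Helmholtz equation in the plane. Moreover,

$$
\partial_\nu v_z=\Big(z\bar\nu-\frac{k^2\nu}{4z}\Big)v_z. \tag{5}
$$

To each $\tau>0$ associate $s=\frac12\big(\tau+\sqrt{\tau^2+k^2}\big)=\tau+O(1)$, and let $s_N$ correspond to $\tau_N$. Then $s-k^2/(4s)=\tau$, so $|v_s(x)|=e^{\tau x_1}$.

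### The indicator is a Laurent partial sum

The function $G$ is holomorphic on $\mathbb C\setminus\{0\}$. Write $G(z)=\sum_{m\in\mathbb Z}c_mz^m$.

For $z=ik\varphi/2$ with $\varphi\in S^1$ we have $v_z(x)=e^{ikx\cdot\varphi}$. So $F(-\varphi)=\kappa G(z)$ by (4), and the sum in the definition of $I_N$ is $\sum_{|m|\le N}(z/s_N)^m$. Averaging over the circle picks out the constant term of the product:

$$
I_N=\kappa\sum_{|m|\le N}c_ms_N^m. \tag{6}
$$

**Lemma 1.** *If $0<\beta<1$ and $\tau_N=\beta N/(eR)+O(1)$, then $I_N=\kappa G(s_N)+O(\beta^N)$.*

*Proof.* Since $\max_{\partial D}|x|<R$, formula (5) gives $|G(z)|\le Ce^{R|z|}$ for $|z|\ge1$. For large $N$, Cauchy's inequality on $|z|=N/R$ gives $|c_m|\le Ce^N(R/N)^m$. The number $q=Rs_N/N=\beta/e+O(1/N)$ is eventually less than $1/2$. Therefore

$$
\sum_{m>N}|c_m|s_N^m\le Ce^N\sum_{m>N}q^m\le C(eq)^N=O(\beta^N).
$$

The terms with $m<-N$ contribute at most $s_N^{-N}\sum_{m<0}|c_m|$. This is also $O(\beta^N)$, because $s_N\to\infty$. ∎

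### The field at the vertex

By regularity, $\overline D$ meets the line $x_1=h$ only at a vertex $x_0$. The two edges leave $x_0$ in directions $-e^{i\gamma}$ and $-e^{i\gamma'}$, where $-\pi/2<\gamma'<\gamma<\pi/2$. Use polar coordinates $x=x_0-re^{i(\gamma+\theta)}$, and put

$$
\Theta=2\pi-(\gamma-\gamma')\in(\pi,2\pi),\qquad \Lambda=\{n\pi/\Theta:\ n=0,1,2,\dots\}.
$$

Fix $0<\varepsilon\le1/(2k)$ so small that the disc $r<2\varepsilon$ lies in $B_R$ and its part outside $\overline D$ is the sector $0<\theta<\Theta$. Normalize $J_\lambda(kr)$ as

$$
j_\lambda(r)=r^\lambda\sum_{n\ge0}\frac{(-k^2r^2/4)^n}{n!\,(\lambda+1)\cdots(\lambda+n)} .
$$

For all $\lambda\ge0$ and $0<r\le2\varepsilon$, the series gives

$$
|r^{-\lambda}j_\lambda(r)-1|\le e^{1/4}-1<\tfrac12. \tag{7}
$$

**Lemma 2.** *There are constants $a_\lambda$, $C$ and $\rho>\varepsilon$ such that, for $0<r\le\varepsilon$ and $0\le\theta\le\Theta$,*

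$$
u=\sum_{\lambda\in\Lambda}a_\lambda j_\lambda(r)\cos\lambda\theta,\qquad |a_\lambda j_\lambda(r)|\le C(r/\rho)^\lambda .
$$

*Proof.* Let $u_\lambda(r)$, $\lambda\in\Lambda$, be the Fourier cosine coefficients of $u(r,\cdot)$ on $(0,\Theta)$. In (1) take $\phi=\chi(r)\cos\lambda\theta$ with $\chi\in C_c^\infty(0,2\varepsilon)$. Integrating by parts in $\theta$ and using $\sin\lambda\Theta=0$, we obtain Bessel's equation

$$
(ru_\lambda')'+(k^2r-\lambda^2/r)u_\lambda=0
$$

in the sense of distributions. Since $u\in H^1$, we have $\int_0^{2\varepsilon}|u_\lambda'|^2r\,dr<\infty$, which excludes $Y_\lambda(kr)$. Hence, for almost every $r$, we have $u(r,\cdot)\in L^2(0,\Theta)$ and $u_\lambda(r)=a_\lambda j_\lambda(r)$ for all $\lambda$.

Fix such a radius $\rho\in(\varepsilon,2\varepsilon)$. The Fourier coefficients $a_\lambda j_\lambda(\rho)$ are bounded, so (7) gives the stated estimate. The series thus converges uniformly for $r\le\varepsilon$, and represents $u$ together with its traces on the edges. ∎

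**Lemma 3.** *There is a non-integer $\lambda\in\Lambda$ with $a_\lambda\ne0$.*

*Proof.* Suppose not. If $\lambda\in\Lambda$ is an integer, then $\lambda\pi$ and $\lambda(\Theta-\pi)$ are multiples of $\pi$. So $\cos\lambda\theta$ is even about both $\theta=\pi$ and $\theta=\Theta-\pi$. By Lemma 2 the same holds for $u$ near $x_0$. Thus the normal derivative of $u$ vanishes on an initial segment of each of the rays

$$
\{x_0+re^{i\gamma}:r>0\},\qquad\{x_0+re^{i\gamma'}:r>0\}.
$$

These rays lie in the half-plane $x_1>h$, where $u$ is real analytic. So the normal derivative vanishes along the whole of each ray.

If $n$ is a unit normal to either ray, then $\partial_nu=ik(d\cdot n)e^{ikx\cdot d}+o(1)$ at infinity, which forces $d\cdot n=0$. Thus $d$ is parallel to both rays. This is impossible because $0<\gamma-\gamma'<\pi$. ∎

### One scaling limit

**Lemma 4.** *Let $\mu$ be the least non-integer element of $\Lambda$ with $a_\mu\ne0$. Then*

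$$
\lim_{s\to+\infty}\frac{s^\mu G(s)}{v_s(x_0)}=ia_\mu\Gamma(\mu+1)\,e^{i\mu\gamma}\,\big(1-e^{-2\pi i\mu}\big)\ne0 .
$$

*Proof.* Put $U=\sum_{\lambda<\mu}a_\lambda j_\lambda(r)\cos\lambda\theta$. Only integer orders occur in this finite sum, so each term is a polynomial $r^\lambda\cos\lambda\theta$ times an entire function of $r^2$. Hence $U$ is a smooth solution of the Helmholtz equation in the whole plane. Green's formula for $U$ and $v_s$ in $D$ gives

$$
G(s)=\int_{\partial D}\big((u-U)\,\partial_\nu v_s+v_s\,\partial_\nu U\big)\,d\sigma .
$$

Let $E=\partial D\cap\{r\le\varepsilon\}$. On $E$ we have $\partial_\nu U=0$, because $\sin\lambda\theta=0$ at $\theta=0,\Theta$. On $\partial D\setminus E$ we have $x_1\le h-\delta$ for some $\delta>0$. Therefore

$$
\frac{G(s)}{v_s(x_0)}=\int_E(u-U)\,\frac{\partial_\nu v_s}{v_s(x_0)}\,d\sigma+O(se^{-\delta\tau}). \tag{8}
$$

By Lemma 2, the modes of order greater than $\mu$ sum to $O(r^{\mu+\pi/\Theta})$. So $r^{-\mu}(u-U)$ is bounded on $E$ and tends to $a_\mu\cos\mu\theta$ as $r\to0$.

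On the edge $\theta=0$ we have $x=x_0-re^{i\gamma}$ and $\nu=-ie^{i\gamma}$. Substitute $r=\xi/s$. By (5),

$$
\frac{\partial_\nu v_s(x)}{s\,v_s(x_0)}
=\Big(\bar\nu-\frac{k^2\nu}{4s^2}\Big)\exp\Big(-\xi e^{-i\gamma}+\frac{k^2\xi e^{i\gamma}}{4s^2}\Big)
\longrightarrow ie^{-i\gamma}\exp(-\xi e^{-i\gamma}).
$$

For large $s$ its modulus is at most $2e^{-(\xi\cos\gamma)/2}$, and $\cos\gamma>0$. By dominated convergence, $s^\mu$ times the contribution of this edge to (8) tends to

$$
ia_\mu e^{-i\gamma}\int_0^\infty\xi^\mu\exp(-\xi e^{-i\gamma})\,d\xi=ia_\mu\Gamma(\mu+1)e^{i\mu\gamma}.
$$

On the edge $\theta=\Theta$ we have $x=x_0-re^{i\gamma'}$ and $\nu=+ie^{i\gamma'}$. The same computation gives the limit $-ia_\mu\Gamma(\mu+1)\cos(\mu\Theta)e^{i\mu\gamma'}$. Since $\mu\Theta\in\pi\mathbb Z$,

$$
\cos(\mu\Theta)\,e^{i\mu\gamma'}=e^{i\mu(\gamma'-\Theta)}=e^{i\mu(\gamma-2\pi)}.
$$

Adding the two limits gives the formula. The result is nonzero because $\mu\notin\mathbb Z$. ∎

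### Conclusion

For $\beta\le\beta_*$ we have $\beta^N\le e^{-\beta N/e}=O(e^{-R\tau_N})$. So Lemma 1 gives

$$
\tau_N^\mu e^{-\tau_Nh}I_N=\kappa\,\tau_N^\mu e^{-\tau_Nh}G(s_N)+O\big(\tau_N^\mu e^{-(R+h)\tau_N}\big).
$$

The error tends to zero because $h>-R$. Since $|v_{s_N}(x_0)|=e^{\tau_Nh}$ and $s_N/\tau_N\to1$, Lemma 4 yields (2) with

$$
A=\frac{|a_\mu|\,\Gamma(\mu+1)\,|\sin\pi\mu|}{\sqrt{2\pi k}}>0 .
$$

Taking logarithms gives (3). Finally, $e^{-\tau_Nt}|I_N|\sim A\tau_N^{-\mu}e^{\tau_N(h-t)}$. As $\mu>0$, this tends to $0$ for $t\ge h$ and to $\infty$ for $t<h$. The theorem is proved. ∎

## 3. Two complements

### The constant $\beta_*$ is optimal

**Proposition.** *Let $\beta>\beta_*$, and let $R,k,d,\omega$ be given. There is a triangle $D$, with $\overline D\subset B_R$ and $\omega$ regular, such that (3) fails for at least one of the sequences $\tau_N=\beta N/(eR)$ and $\tau_N'=\beta(N+1)/(eR)$.*

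*Proof.* Take $\omega=1$. Choose a triangle for which both $1$ and $-1$ are regular, and put

$$
h=h_D(1),\qquad \ell=h_D(-1),\qquad b=(R/\beta)\,e^{\beta h/(eR)}.
$$

As the triangle shrinks to the boundary point $-R$, we have $\ell\to R$ and $b\to Re^{-\beta/e}/\beta<R$. So we may assume $b<\ell$.

Suppose (3) holds for both sequences. Since $\tau'_{N-1}=\tau_N$, formula (6) shows that the Laurent partial sums of orders $N$ and $N-1$ at the same point $s_N$ both have modulus $e^{(h+o(1))\tau_N}$. Their difference is $c_Ns_N^N+c_{-N}s_N^{-N}$, whose last term decays faster than any exponential in $N$. Hence $|c_N|s_N^N\le e^{(h+o(1))\tau_N}$. Using $(N!)^{1/N}\sim N/e$, we get

$$
\limsup_{N\to\infty}\,(N!\,|c_N|)^{1/N}\le b.
$$

For any $b'\in(b,\ell)$ it follows that $G(-s)=O(e^{b's})$ as $s\to+\infty$.

But $v_{-s}(x)=v_s(-x)$, so $G(-s)$ is the function $G(s)$ of the configuration rotated by $\pi$. Lemma 4 then gives $|G(-s)|=e^{(\ell+o(1))s}$, a contradiction. ∎

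### Cracks

As in [1, Theorem 1.5], let $\Sigma$ be a finite union of disjoint sound-hard polygonal arcs lying on the boundary of a polygon whose closure is in $B_R$. Let $\omega$ be regular for $\Sigma$, and let $d_1,d_2$ be linearly independent incident directions. Then *the theorem holds with $h_\Sigma$ in place of $h_D$ and $|I_N(d_1)|+|I_N(d_2)|$ in place of $|I_N|$.*

To see this, read $\partial D$ as the two faces of $\Sigma$, with opposite normals. Formula (4) and Lemmas 1 and 2 are unchanged. Green's identity for $U$ and $v_s$ holds because the two faces cancel. There are two possibilities for the extreme point $x_0$.

- *It is a corner.* Lemma 3 applies to the outer sector. The only new terms in (8) come from the faces bounding the inner sector $T=\{r<2\varepsilon,\ \Theta<\theta<2\pi\}$. Let $\chi$ be a smooth radial cutoff supported in $r<2\varepsilon$ and equal to $1$ for $r\le\varepsilon$. With $n$ the outward normal of $T$, the weak Neumann condition gives
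$$\int_{\partial T}u\,\partial_n(\chi v_s)\,d\sigma=\int_Tu\,(\Delta+k^2)(\chi v_s)\,dx.$$
The integrand on the right vanishes for $r<\varepsilon$, so the new terms are absorbed by the error in (8).

- *It is an endpoint.* Then $\gamma=\gamma'$ and $\Theta=2\pi$. The proof of Lemma 3 gives a non-integer mode unless $d$ is parallel to $e^{i\gamma}$. So it gives one for at least one of $d_1,d_2$.

In either case, let $\mu$ be the least non-integer order that occurs for $d_1$ or $d_2$. The limit computed in Lemma 4 is valid for both fields and is nonzero for at least one. Adding the moduli and applying Lemma 1 gives (2).
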